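\documentclass[a4paper,10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}{Question}

\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\p}{\partial}
\DeclareMathOperator{\Div}{div}

\title[A short uniqueness proof for nonlocal porous medium equations]
{A short proof of the unique determination of coefficients and kernel in
nonlocal porous medium equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Lin and Zimmermann proved that the partial Dirichlet-to-Neumann map of the
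equation $\rho\p_tu+L_K(u^m)+qu=0$, $m>1$, determines $(\rho,K,q)$ within any
class of measurement equivalent operators $L_K$ having the unique continuation
principle. We give a short, self-contained proof of this theorem. After one
integration in time, the bound $0\le u\le\max\varphi$ for the solution with
exterior value $\varphi$ reduces the determination of $K$ to the elliptic
problem, and a scalar linear ODE yields both $\rho$ and $q$ from a single
measurement. No comparison principle, weighted time transform, smallness of
the time interval or second order expansion is needed. The well-posedness of
the forward problem, including the bound on $u$, is proved by an elementary
minimization scheme.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}\label{sec:intro}

The model inverse problem for nonlocal equations is the \emph{fractional
Calder\'on problem}, in which the potential in $((-\Delta)^s+q)u=0$, $0<s<1$,
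is to be found in a bounded domain $\Omega\subset\R^n$ from measurements in
the exterior $\Omega_e=\R^n\setminus\overline\Omega$. Ghosh, Salo and Uhlmann
\cite{GSU20} proved uniqueness, and together with R\"uland they showed that
one measurement can suffice \cite{GRSU20}. The monograph \cite{LL25} describes
the subsequent developments. These results rest on the following property of
$L=(-\Delta)^s$.

\medskip
\noindent\emph{\textbf{Unique continuation principle (UCP).} If
$v\in H^s(\R^n)$ and both $v$ and $Lv$ vanish in a nonempty open set, then
$v=0$ in $\R^n$.}
\medskip

We consider the class $\mathcal L_0$ of operators
$L_K\colon H^s(\R^n)\to H^{-s}(\R^n)$ given by
\begin{equation}\label{eq:form}
 \langle L_Kv,w\rangle=B_K(v,w)=\int_{\R^{2n}}K(x,y)
 \frac{(v(x)-v(y))(w(x)-w(y))}{|x-y|^{n+2s}}\,dxdy,
\end{equation}
where the \emph{kernel} $K$ is measurable, symmetric, and bounded above and
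below by positive constants. Constant kernels give multiples of $(-\Delta)^s$.

\subsection{Local and nonlocal porous medium equations}

Let $m>1$. We write $u^m=|u|^{m-1}u$ and $A_T=A\times(0,T)$. The porous medium
equation $\rho\p_tu-\Div(\gamma\nabla u^m)=0$ is a basic example of degenerate
diffusion \cite{Vaz07}. Its coefficients were determined from boundary data by
C\^arstea, Ghosh and Nakamura \cite{CGN25}, and an absorption term was included
by C\^arstea, Ghosh and Uhlmann \cite{CGU23}. See \cite{CG26} for doubly
nonlinear equations. In the nonlocal setting, Li \cite{Li23} recovered smooth
coefficients $\gamma$ and $q$ in
\begin{equation}\label{eq:Li}
 \p_tu+(-\Div(\gamma\nabla\cdot))^s(u^m)+qu=0 .
\end{equation}
Lin and Zimmermann \cite{LZ23} treated operators in $\mathcal L_0$ together
with an unknown density $\rho$. Their theorem is the subject of this article.

\subsection{Inverse problem for nonlocal porous medium equations}

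Consider
\begin{equation}\label{eq:main}
 \begin{cases}
  \rho\p_tu+L_K(u^m)+qu=0&\text{in }\Omega_T,\\
  u=\varphi&\text{in }(\Omega_e)_T,\\
  u(0)=0&\text{in }\Omega,
 \end{cases}
\end{equation}
where, for some $s<\alpha\le1$,
\begin{equation}\label{eq:coeff}
 L_K\in\mathcal L_0,\qquad \rho,q\in C^{0,\alpha}(\overline\Omega),\qquad
 \rho>0\ \text{ and }\ q\ge0\ \text{ in }\overline\Omega.
\end{equation}
The exterior values supported in an open set $W\subset\Omega_e$ are taken from
\[
 X_s(W)=\{\varphi\in C_c([0,T]\times W)\,;\ \varphi\ge0,\
 \varphi^m\in L^2(0,T;H^s(\R^n))\}
\]
and are extended by zero. For such $\varphi$ the problem \eqref{eq:main} has a
unique weak solution (Section~\ref{sec:forward}), which defines the
Dirichlet-to-Neumann (DN) map
$\Lambda_{\rho,K,q}\varphi=L_K(u^m)|_{(\Omega_e)_T}$.

\begin{question}
Are $\rho$, $K$ and $q$ determined by partial knowledge of
$\Lambda_{\rho,K,q}$?
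\end{question}

The answer in \cite{LZ23} is affirmative for operators with the UCP for which
the linear elliptic inverse problem has a unique solution. To state it, let
$P_Kf\in H^s(\R^n)$ solve $L_Kv=0$ in $\Omega$ with $v=f$ in $\Omega_e$, and
let $\Lambda_Kf=(L_KP_Kf)|_{\Omega_e}$ be the elliptic DN map.

\begin{definition}[{\cite[Definition 1.1]{LZ23}}]\label{def:equiv}
Operators $L_{K_1},L_{K_2}\in\mathcal L_0$ are \emph{measurement equivalent},
in symbols $L_{K_1}\sim L_{K_2}$, if the following implication holds. If
$W_1,W_2\subset\Omega_e$ are open, $W_1\cap W_2\ne\emptyset$, and
$\Lambda_{K_1}f=\Lambda_{K_2}f$ in $W_2$ for all $0\le f\in C_c^\infty(W_1)$,
then $K_1=K_2$.
\end{definition}

\begin{theorem}[{\cite[Theorem 1.3]{LZ23}}]\label{thm:main}
Let $\Omega\subset\R^n$ be a bounded Lipschitz domain, and fix $T>0$, $m>1$
and $0<s<\alpha\le1$. Let $W_1,W_2\Subset\Omega_e$ be open sets that
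intersect. Suppose that the triples $(\rho_j,K_j,q_j)$, $j=1,2$, satisfy
\eqref{eq:coeff}, that the operators $L_{K_j}$ have the UCP, and that
$L_{K_1}\sim L_{K_2}$. If
\begin{equation}\label{eq:sameDN}
 \Lambda_{\rho_1,K_1,q_1}\varphi=\Lambda_{\rho_2,K_2,q_2}\varphi
 \quad\text{in }(W_2)_T\quad\text{for all }\varphi\in X_s(W_1),
\end{equation}
then $K_1=K_2$ in $\R^{2n}$, and $\rho_1=\rho_2$, $q_1=q_2$ in
$\overline\Omega$.
\end{theorem}

In \cite{LZ23} the coefficients are nonnegative functions in
$C^{1,\alpha}(\R^n)$ with $\rho_j$ uniformly elliptic, which implies
\eqref{eq:coeff}. All other hypotheses and the conclusion are the same.

\subsection{Earlier proofs and the present one}

The proof in \cite{LZ23} adapts the method of \cite{CGU23}. Solutions are
built by regularizing the nonlinearity and applying the Galerkin method. For
data with $\varphi^m$ of size $h\gg1$, the transform
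$\int_0^{T_0}(T_0-t)^\beta u^m\,dt$, with $\beta$ large and $T_0$ small, is
expanded in $h$. The first term gives $K$. The second term, whose
justification requires a comparison principle for \eqref{eq:main}, gives a
combination of $\rho$ and $q$. These are separated by letting $T_0\to0$.

The argument closest to ours is Li's \cite{Li23} for equation \eqref{eq:Li},
where $\rho=1$ is known. It takes well-posedness from the theory of maximal
monotone operators, and finds $\gamma$ by the same weighted transform,
H\"older's inequality and an absorption argument for small times. It then
finds $q$ by using the UCP twice, as in \cite{GRSU20}: first outside $\Omega$,
to identify the solutions, and then inside $\Omega$.

We keep the use of large data from \cite{CGN25,CGU23} and the two uses of the
UCP from \cite{GRSU20,Li23}. The simplification comes from working throughout
with the integrated equation
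\begin{equation}\label{eq:intro-int}
 \rho\,\p_tU+L_KV+qU=0,\qquad U(t)=\int_0^tu\,d\sigma,\quad
 V(t)=\int_0^tu^m\,d\sigma,
\end{equation}
and from two observations about it.
\begin{enumerate}[(i)]
\item As $0\le u\le\max\varphi$, equation \eqref{eq:intro-int} bounds
 $L_KV(T)$ in $\Omega$ by $C\max\varphi$, whereas the exterior value of $V(T)$
 is homogeneous of degree $m>1$ in $\varphi$. So the linear map
 $\Lambda_{K_1}-\Lambda_{K_2}$ grows sublinearly on the available data, and
 must vanish there. This replaces the weighted transform and its estimates.
\item Once the two solutions agree, \eqref{eq:intro-int} gives
 $(\rho_1-\rho_2)\p_tU+(q_1-q_2)U=0$ with $U(0)=0$. This ODE forces $U=0$
 wherever $(\rho_1,q_1)\ne(\rho_2,q_2)$. Thus the single measurement argument
 determines both coefficients at once, and the second order expansion and the
 comparison principle become unnecessary.
\end{enumerate}

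Well-posedness and the bound on $u$ are also results of \cite{LZ23}. We prove
them again by two classical methods. Existence is obtained by Rothe's implicit
time discretization, applied to fractional porous medium equations in
\cite{dPQRV11}; the bound then follows by truncating a minimizer. Uniqueness is
obtained by Br\'ezis's estimate in the dual norm \cite{Bre71,BSV15}. No result
from these papers is assumed. We use only textbook functional analysis and the
facts listed in Section~\ref{sec:prelim}.

\subsection{Structure of the paper}

Section~\ref{sec:prelim} fixes the function spaces. Section~\ref{sec:forward}
solves the forward problem and defines the DN map. Theorem~\ref{thm:main} is
proved in Section~\ref{sec:inverse}.

\section{Preliminaries}\label{sec:prelim}

From now on $\Omega,T,m,s,\alpha$ are as in Theorem~\ref{thm:main}, and every
triple $(\rho,K,q)$ satisfies \eqref{eq:coeff}.

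\subsection{Sobolev and H\"older spaces}

The norm of $H^s(\R^n)$ is $(\|v\|_{L^2}^2+B_1(v,v))^{1/2}$, where $B_1$ is the
form \eqref{eq:form} with $K=1$. For an open set $W$, the closure of
$C_c^\infty(W)$ in $H^s(\R^n)$ is denoted by $\widetilde H^s(W)$, and its dual
by $H^{-s}(W)$. We abbreviate
\[
 H=\widetilde H^s(\Omega),\qquad H^*=H^{-s}(\Omega).
\]
The following facts are standard.
\begin{enumerate}[(a)]
\item\label{f:support} $H$ consists of the functions in $H^s(\R^n)$ that
 vanish a.e.\ outside $\Omega$ \cite[Theorem 3.29]{McL00}.
\item\label{f:compact} The embedding $H\hookrightarrow L^2(\Omega)$ is compact
 \cite[Theorem 3.27]{McL00} and has dense range. Hence its adjoint
 $L^2(\Omega)\hookrightarrow H^*$ is compact and injective.
\item\label{f:poincare} $\|w\|_{L^2}^2\le CB_1(w,w)$ for $w\in H$. To see this,
 restrict the integral \eqref{eq:form} to $x\in\Omega$ and $y$ in a fixed ball
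 in $\Omega_e$.
\item\label{f:mult} Multiplication by $a\in C^{0,\alpha}(\overline\Omega)$ is
 bounded on $H$, and by duality on $H^*$. Indeed, for $w\in H$ and a.e.\
 $x,y\in\R^n$,
 \[
  |(aw)(x)-(aw)(y)|\le C|w(x)-w(y)|+C|w(y)|\min(1,|x-y|^\alpha),
 \]
 and $\min(1,|z|^{2\alpha})|z|^{-n-2s}$ is integrable because $0<s<\alpha$.
\end{enumerate}

\subsection{Nonlocal operators}

By \ref{f:poincare}, $B_K$ is an inner product on $H$ whose norm $\|\cdot\|$ is
equivalent to that of $H^s(\R^n)$. Let $(\cdot,\cdot)_*$ and $\|\cdot\|_*$ be
the dual inner product and norm on $H^*$. Then $L_K\colon H\to H^*$ is the
Riesz isomorphism, so that
\begin{equation}\label{eq:riesz}
 \|L_Kw\|_*=\|w\|,\qquad (L_Kw,z)_*=\langle z,w\rangle
 \qquad\text{for }w\in H,\ z\in H^*.
\end{equation}
In particular, for $f\in H^s(\R^n)$ there is exactly one $P_Kf\in f+H$ with
$L_KP_Kf=0$ in $H^*$. The maps $P_K$ and $\Lambda_K$ are linear.

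\section{The forward problem}\label{sec:forward}

\subsection{Weak solutions and the integrated equation}

\begin{definition}[Weak solutions]\label{def:weak}
Let $\varphi\in X_s(\Omega_e)$. A function $u\colon\R^n_T\to\R$ is a
\emph{weak solution} of \eqref{eq:main} if $u^m-\varphi^m\in L^2(0,T;H)$ and
\begin{equation}\label{eq:weak}
 \int_{\Omega_T}(-\rho u\,\p_t\psi+qu\psi)\,dxdt+\int_0^TB_K(u^m,\psi)\,dt=0
\end{equation}
for all $\psi\in C_c^\infty([0,T)\times\Omega)$.
\end{definition}

This is the notion used in \cite{LZ23}, since $u^m-\varphi^m=(u-\varphi)^m$
whenever $u=\varphi$ outside $\Omega$. The first condition implies
$u\in L^{2m}(\Omega_T)\subset L^2(\Omega_T)$. Hence
\[
 U(t)=\int_0^tu(\sigma)|_\Omega\,d\sigma,\qquad
 V(t)=\int_0^tu(\sigma)^m\,d\sigma
\]
define $U\in C([0,T];L^2(\Omega))$ and $V\in C([0,T];H^s(\R^n))$. We keep this
notation below.

\begin{lemma}\label{lem:int}
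If $u^m-\varphi^m\in L^2(0,T;H)$, then $u$ is a weak solution if and only if
\begin{equation}\label{eq:int}
 \rho u(t)+L_KV(t)+qU(t)=0\quad\text{in }H^*\quad\text{for a.e. }t\in(0,T).
\end{equation}
\end{lemma}

\begin{proof}
Let $E\in L^2(0,T;H^*)$ be the left side of \eqref{eq:int}. Since $U(0)=0$,
$V(0)=0$ and $\psi(T)=0$, an integration by parts turns \eqref{eq:weak} into
$\int_0^T\langle E,\p_t\psi\rangle\,dt=0$. Every $\chi\in C_c^\infty(\Omega_T)$
occurs as $\p_t\psi$, with $\psi=-\int_t^T\chi\,d\sigma$, and such $\chi$ are
dense in $L^2(0,T;H)$. So \eqref{eq:weak} holds for all $\psi$ exactly when
$E=0$.
\end{proof}

\subsection{Existence of solutions to the forward problem}

\begin{theorem}[Existence]\label{thm:exist}
For each $\varphi\in X_s(\Omega_e)$, problem \eqref{eq:main} has a weak
solution with $0\le u\le\max\varphi$.
\end{theorem}

\begin{proof}
Put $M=\max\varphi$ and $g=\varphi^m$. For $N\in\N$ and $1\le k\le N$ let
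\[
 \tau=T/N,\qquad I_k=((k-1)\tau,k\tau],\qquad g_k=\frac1\tau\int_{I_k}g\,dt .
\]
Then $g_k\in H^s(\R^n)$, $0\le g_k\le M^m$, and $g_k=0$ in $\Omega$.

\medskip\noindent\textit{Step 1: The discrete problem.}
Let $u_0=0$. Given $u_{k-1}$ with $0\le u_{k-1}\le M$ in $\Omega$, consider
\[
 J(v)=\frac\tau2B_K(v,v)+\int_\Omega
 \Big(\frac{m}{m+1}(\rho+\tau q)|v|^{1+1/m}-\rho u_{k-1}v\Big)dx,
 \qquad v\in g_k+H.
\]
This functional is convex, continuous and coercive, so it has a minimizer
$v_k$. The truncation $v\mapsto\min(\max(v,0),M^m)$ maps $g_k+H$ into itself
by \ref{f:support}. Being $1$-Lipschitz, it does not increase $B_K(v,v)$. Nor
does it increase the integral over $\Omega$, whose integrand is nonincreasing
in $v$ for $v\le0$ and nondecreasing for $v\ge M^m$. We may therefore take
$0\le v_k\le M^m$. The function $u_k=v_k^{1/m}|_\Omega$ satisfies
$0\le u_k\le M$, and the Euler--Lagrange equation reads
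\begin{equation}\label{eq:discrete}
 \rho(u_k-u_{k-1})+\tau(L_Kv_k+qu_k)=0\quad\text{in }H^*.
\end{equation}

Test \eqref{eq:discrete} with $w_k=v_k-g_k\in H$, which equals $u_k^m$ in
$\Omega$, and sum over $k$. By convexity,
$(m+1)(u_k-u_{k-1})u_k^m\ge u_k^{m+1}-u_{k-1}^{m+1}$, so the terms containing
$\rho$ have a nonnegative sum. So do the terms containing $q$. Thus
$\sum_kB_K(w_k+g_k,w_k)\le0$, and the Cauchy--Schwarz and Jensen inequalities
give
\begin{equation}\label{eq:energy}
 \tau\sum_{k=1}^N\|w_k\|^2\le\tau\sum_{k=1}^NB_K(g_k,g_k)
 \le\int_0^TB_K(g,g)\,dt.
\end{equation}

\medskip\noindent\textit{Step 2: The limit $N\to\infty$.}
Let $\bar u_N,\bar w_N,\bar g_N$ be the step functions with values
$u_k,w_k,g_k$ on $I_k$. Then $\bar g_N\to g$ in $L^2(0,T;H^s(\R^n))$, and
$\bar w_N$ is bounded in $L^2(0,T;H)$ by \eqref{eq:energy}. By
\eqref{eq:discrete}, the $H^*$-valued function
\begin{equation}\label{eq:zN}
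 z_N(t)=-\int_0^t\big(L_K(\bar w_N+\bar g_N)+q\bar u_N\big)\,d\sigma
\end{equation}
is the piecewise affine interpolant of the values $z_N(k\tau)=\rho u_k$. Its
values lie in a fixed bounded subset of $L^2(\Omega)$, which is relatively
compact in $H^*$ by \ref{f:compact}. The integrand in \eqref{eq:zN} is bounded
in $L^2(0,T;H^*)$, so with $C$ independent of $N$,
\[
 \|z_N(t)-z_N(t')\|_*\le C|t-t'|^{1/2},\qquad
 \|z_N(t)-\rho\bar u_N(t)\|_*\le C\tau^{1/2}.
\]
By the Arzel\`a--Ascoli theorem we can pass to a subsequence along which $z_N$
and $\rho\bar u_N$ converge in $H^*$, uniformly in $t$, to a common limit.
Since $|a-b|^{m+1}\le(a-b)(a^m-b^m)$ for $a,b\ge0$, it follows that
\[
 \int_{\Omega_T}\rho|\bar u_N-\bar u_{N'}|^{m+1}\,dxdt\le
 \int_0^T\langle\rho\bar u_N-\rho\bar u_{N'},\bar w_N-\bar w_{N'}\rangle\,dt
 \longrightarrow0
\]
as $N,N'\to\infty$. Hence $\bar u_N\to u$ in $L^{m+1}(\Omega_T)$ for some $u$
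with $0\le u\le M$. Extend $u$ by $\varphi$ outside $\Omega$. As $r\mapsto r^m$
is Lipschitz on $[0,M]$, the sequence $\bar w_N$ converges to $u^m-g$ in
$L^2(\R^n_T)$. Being bounded in $L^2(0,T;H)$, it also converges weakly in that
space, and in particular $u^m-g\in L^2(0,T;H)$. Taking weak limits in
\eqref{eq:zN} yields \eqref{eq:int}, and Lemma~\ref{lem:int} applies.
\end{proof}

\subsection{Uniqueness of solutions to the forward problem}

\begin{theorem}[Uniqueness]\label{thm:unique}
Problem \eqref{eq:main} has at most one weak solution.
\end{theorem}

\begin{proof}
For two weak solutions $u,\tilde u$, put $z=\rho(u-\tilde u)|_{\Omega_T}$ and
$w=u^m-\tilde u^m\in L^2(0,T;H)$, and note that $zw\ge0$. By \eqref{eq:int},
we have $z\in H^1(0,T;H^*)$, $z(0)=0$ and $\p_tz=-L_Kw-(q/\rho)z$. Using
\eqref{eq:riesz} and \ref{f:mult}, we find
\[
 \frac12\frac{d}{dt}\|z\|_*^2=-\int_\Omega zw\,dx-\big((q/\rho)z,z\big)_*
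 \le C\|z\|_*^2
\]
for a.e.\ $t$. Gronwall's inequality gives $z=0$.
\end{proof}

\subsection{DN maps}

Theorems~\ref{thm:exist} and \ref{thm:unique} allow us to define
$\Lambda_{\rho,K,q}\varphi\in L^2(0,T;H^{-s}(\Omega_e))$ for
$\varphi\in X_s(\Omega_e)$ by
\[
 \langle\Lambda_{\rho,K,q}\varphi,\psi\rangle=\int_0^TB_K(u^m,\psi)\,dt,
 \qquad\psi\in L^2(0,T;\widetilde H^s(\Omega_e)).
\]
Let $u_1,u_2$ be the solutions for two triples and the same $\varphi$, and let
$W\subset\Omega_e$ be open. The two measurements agree in $W_T$, that is, on
all $\psi\in L^2(0,T;\widetilde H^s(W))$, if and only if
\begin{equation}\label{eq:slices}
 L_{K_1}(u_1(t)^m)=L_{K_2}(u_2(t)^m)\quad\text{in }H^{-s}(W)
 \quad\text{for a.e. }t\in(0,T).
\end{equation}

\section{Uniqueness of the inverse problem}\label{sec:inverse}

\subsection{Reduction to the elliptic problem}

\begin{lemma}\label{lem:elliptic}
Let $u$ solve \eqref{eq:main} with $\varphi\in X_s(\Omega_e)$, and let
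$f=\int_0^T\varphi^m\,dt$. Then
\[
 \|V(T)-P_Kf\|_{H^s(\R^n)}\le C\max\varphi,
\]
where $C$ does not depend on $\varphi$.
\end{lemma}

\begin{proof}
By \eqref{eq:int} and $0\le u\le\max\varphi$, we have
$\|L_KV(t)\|_*\le C\max\varphi$ for a.e.\ $t$, and by continuity of $V$ also
for $t=T$. Both $V(T)$ and $P_Kf$ lie in $f+H$, and $L_KP_Kf=0$ in $H^*$. So
\eqref{eq:riesz} gives $\|V(T)-P_Kf\|=\|L_KV(T)\|_*\le C\max\varphi$.
\end{proof}

\subsection{Two coefficients from one measurement}

\begin{proposition}\label{prop:single}
Let $L_K$ have the UCP, let $W\subset\Omega_e$ be nonempty and open, and let
$\varphi\in X_s(\Omega_e)\setminus\{0\}$. If
$\Lambda_{\rho_1,K,q_1}\varphi=\Lambda_{\rho_2,K,q_2}\varphi$ in $W_T$, then
$\rho_1=\rho_2$ and $q_1=q_2$ in $\overline\Omega$.
\end{proposition}

\begin{proof}
For a.e.\ $t$, the function $v=u_1(t)^m-u_2(t)^m\in H$ satisfies $v=L_Kv=0$ in
$W$ by \eqref{eq:slices}. The UCP gives $u_1=u_2=:u$. Put $a=\rho_1-\rho_2$ and
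$b=q_1-q_2$. Subtracting the two equations \eqref{eq:int}, we obtain
\[
 a\,\p_tU+b\,U=0\quad\text{a.e. in }\Omega_T,\qquad U(0)=0.
\]
By Fubini's theorem, for a.e.\ $x\in\Omega$ the Lipschitz function
$U(x,\cdot)$ solves this ODE. If $a(x)\ne0$, then $e^{tb(x)/a(x)}U(x,t)$ is
constant in $t$, so $U(x,\cdot)=0$. If $a(x)=0$ and $b(x)\ne0$, then
$U(x,\cdot)=0$ as well. Hence $U$, $u=\p_tU$ and $V$ vanish a.e.\ in $G_T$,
where $G$ is the open set
\[
 G=\{x\in\Omega\,;\ (a(x),b(x))\ne(0,0)\}.
\]
Now \eqref{eq:int} shows that $V(t)=L_KV(t)=0$ in $G$ for a.e.\ $t$, and by
continuity of $V$ also for $t=T$. If $G$ were nonempty, the UCP would give
$V(T)=0$ in $\R^n$. But in $\Omega_e$ we have $V(T)=\int_0^T\varphi^m\,dt$,
which is not the zero function. Thus $G=\emptyset$, and $a=b=0$ in
$\overline\Omega$ by continuity.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}

\begin{proof}[Proof of Theorem \ref{thm:main}]
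\textit{Step 1: The kernel.}
Let $0\le f\in C_c^\infty(W_1)$. The time-independent function
$\varphi=(f/T)^{1/m}$ belongs to $X_s(W_1)$, and $\int_0^T\varphi^m\,dt=f$. Let
$u_1,u_2$ be the corresponding solutions and $V_j(T)=\int_0^Tu_j^m\,dt$. By
\eqref{eq:sameDN}, the identity \eqref{eq:slices} holds with $W=W_2$.
Integrating it in time gives $L_{K_1}V_1(T)=L_{K_2}V_2(T)$ in $W_2$, so that
\[
 (\Lambda_{K_1}-\Lambda_{K_2})f
 =L_{K_1}\big(P_{K_1}f-V_1(T)\big)-L_{K_2}\big(P_{K_2}f-V_2(T)\big)
 \quad\text{in }W_2.
\]
By Lemma~\ref{lem:elliptic},
\[
 \|(\Lambda_{K_1}-\Lambda_{K_2})f\|_{H^{-s}(W_2)}\le C(\max f)^{1/m}
\]
with $C$ independent of $f$. Apply this to $hf$, divide by $h$, and let
$h\to\infty$. Since $m>1$, we get $\Lambda_{K_1}f=\Lambda_{K_2}f$ in $W_2$. The
hypothesis $L_{K_1}\sim L_{K_2}$ now gives $K_1=K_2$.

\medskip\noindent\textit{Step 2: The coefficients.}
Apply Proposition~\ref{prop:single} with $K=K_1=K_2$, $W=W_2$ and any nonzero
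$\varphi\in X_s(W_1)$.
\end{proof}

\begin{remark}
Exterior values that vanish near $t=0$ would serve equally well. In Step~1 one
may take $\varphi=\zeta(t)f(x)^{1/m}$ for any fixed $0\le\zeta\in C([0,T])$
with $\int_0^T\zeta^m\,dt=1$.
\end{remark}

\end{document}
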